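\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Curvature bounds in the large mass limit of $G_2$ and Calabi-Yau monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Question}{Question}
\newtheorem*{Notation}{Notation}
\newtheorem*{MainSetting}{Main Setting}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\Fo}{F^\circ}
\newcommand{\Wo}{W^\circ}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
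\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Mass}{Mass}
\DeclareMathOperator{\Err}{Err}

\begin{document}
\maketitle

\begin{abstract}
Li proved that $SU(2)$ $G_2$-monopoles (resp. Calabi-Yau monopoles) on an asymptotically conical manifold, with fixed topology and mass tending to infinity, converge in $L^1_{loc}$ to an abelian monopole which is singular along a calibrated cycle $Q$. We show that the convergence is always smooth outside a compact set. When the support of $Q$ is smooth, or has conical singularities along a submanifold, we bound the $L^2$-curvature away from $Q$ independently of the mass, for arbitrary multiplicities. The convergence is then smooth outside $Q$ and an associative cycle (resp. holomorphic curve) of finite mass.
\end{abstract}

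\section{Introduction and background}

The programme of Donaldson-Segal \cite{DS} predicts that monopoles of large mass concentrate along a calibrated cycle of codimension three, and become abelian elsewhere. This paper concerns the strength of the convergence away from the cycle.

\subsection{The large mass limit}

Let $M$ be an asymptotically conical $G_2$-manifold with forms $\phi$ and $\psi=*\phi$, or an asymptotically conical Calabi-Yau 3-fold with forms $\omega,\Omega$. Accordingly $n=\dim M$ is $7$ or $6$, and $\gamma$ denotes $\phi$ or $\omega$. We write $r$ for the radius function, $M_R=\{r\le R\}$, and $\Sigma$ for the link at infinity. We may assume that the rate $\nu_0$ of convergence to the cone lies in $(-1,0)$. A monopole is a pair $(A,\Phi)$ on an $SU(2)$-bundle $P$ with
\[
F\wedge\psi=*\nabla\Phi,\qquad\text{resp.}\qquad F\wedge \mathrm{Re}\,\Omega=*\nabla\Phi,\quad F\wedge\omega^2=0 .
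\]
We use the inner product $\ip{a,b}=-\frac12\Tr(ab)$ on $su(2)$.

\begin{MainSetting}
As in \cite{Li25}, $(A_i,\Phi_i)$ are monopoles with $\nabla\Phi_i\in L^2$ and $|F_{A_i}|=O(r^{-2})$, where the constant may depend on $i$. The masses $m_i=\lim_{r\to\infty}|\Phi_i|$ tend to infinity, while the monopole class $\beta\in H^2(\Sigma)$ and the second Chern class are fixed. We usually drop the index $i$, and we pass to subsequences freely. We write
\[
\hat\Phi=\Phi/|\Phi|,\qquad V=m-|\Phi|,\qquad a=m^{-1}\ip{\Phi,F},
\]
and $F^\perp$ is the part of $F$ orthogonal to $\Phi$.
\end{MainSetting}

Our starting point is the following theorem of Li \cite[Section 1.3, Lem. 2.3, Section 2.5]{Li25}, which builds on Fadel-Nagy-Oliveira \cite{FNO}. See also Parise-Pigati-Stern \cite{PPS} for the construction of the cycle.

\begin{thm}[Li]\label{thm:Li}
There are a coassociative (resp. special Lagrangian) integral cycle $Q$ with compact support $\cS$, and $L^2$-harmonic 2-forms $\vartheta=\vartheta_i$ with $[\vartheta/2\pi]$ integral in $H^2_c(M)$, such that:
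\begin{enumerate}
\item $a-\vartheta\to F_\infty$ and $(|\Phi|^2-m^2)/2m\to\Phi_\infty$ in $L^1_{loc}$. The limit is an abelian monopole, smooth off $\cS$, with $dF_\infty=2\pi Q$.
\item The measures $m^{-1}|F|^2$ and $m^{-1}|\nabla\Phi|^2$ converge weakly to $2\pi\norm{Q}$, and $\int_M|\nabla\Phi|^2=2\pi m\Mass(Q)$.
\item $|\Phi|\le m$, and $\int_K|F^\perp|\le C_Km^{-1/2}$ for compact $K$. For large $R$,
\begin{equation}\label{eq:energy}
\int_{M_R}|F|^2\le\int_M|\nabla\Phi|^2+CR^{n-4}.
\end{equation}
\item At infinity, $F_\infty$ differs by $o(r^{-2})$ from $2\pi$ times the harmonic representative of $\beta$. For each fixed $i$ so does $a$, while $F^\perp$ and $\nabla\Phi$ are $o(r^{-2})$.
\end{enumerate}
\end{thm}

Our estimates use the second Chern class only through \eqref{eq:energy}. We say that the sequence \emph{converges smoothly} on an open subset of $M\setminus\cS$ if the following holds on its compact subsets: $\Phi$ has no zeros for large $i$, the fields $F^\perp$ and $\nabla\hat\Phi$ are $O(m^{-k})$ in $C^j$ for all $j,k$, and
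\[
\ip{\hat\Phi,F}-\vartheta\to F_\infty,\qquad |\Phi|-m\to\Phi_\infty\qquad\text{in }C^\infty .
\]

Theorem \ref{thm:Li} bounds the $L^2$-curvature away from $\cS$ only by $o(m)$. This leaves room for instanton bubbles to become dense, and for $\vartheta$ to diverge. Li asked whether the convergence is smooth away from the cycle \cite[Question 3]{Li25}. There have been two advances since.
\begin{itemize}
\item Fadel-Oliveira \cite{FO} prove smooth convergence on the complement of a closed `nonabelian locus'. They identify this locus with $\cS$ for the known symmetric families, but do not show in general that its complement is nonempty.
\item Li \cite{Li26} treats the case where $Q$ is $k$ times a smooth embedded submanifold. He bounds the curvature integral away from $Q$ by $O(1+D^2/m)$, where $D/m$ measures the $L^2$-displacement of the monopole cores from the nearest calibrated deformation of $\cS$. Assuming $D^2=O(m)$, which is automatic for $k=1$, he deduces smooth convergence off a set of codimension four, and on all of $M\setminus\cS$ if a relative Chern number vanishes.
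\end{itemize}

\subsection{Main results}

Our first theorem needs no hypothesis on $Q$.

\begin{thm}\label{thm:A}
In the Main Setting, the sequence converges smoothly outside a compact subset of $M$.
\end{thm}

The second theorem removes the displacement hypothesis of \cite{Li26}, and allows $\cS$ to be singular.

\begin{Def}\label{def:edges}
We say that $\cS$ has \emph{conical edges} if there is a compact submanifold $Y\subset\cS$, possibly empty, with components of dimension at most $n-5$, such that $\cS\setminus Y$ is a smooth embedded submanifold and the following holds. There is a homeomorphism $\Upsilon$ from a disc bundle $\{|z|<\rho_0\}$ in the normal bundle of $Y$ onto a neighbourhood of $Y$, smooth for $z\neq0$, such that:
\begin{enumerate}
\item $\Upsilon^{-1}(\cS)$ is the fibrewise cone over a smooth family of closed submanifolds $\Sigma_y$ of the unit normal spheres, $y\in Y$.
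\item For some $\alpha\in(0,1]$ and all $k\geq0$, the $k$-th derivatives of $\exp^{-1}\circ\Upsilon-\mathrm{id}$ are $O(|z|^{1+\alpha-k})$.
\end{enumerate}
\end{Def}

This covers smooth submanifolds, isolated conical singularities, and immersions with clean double points. The multiplicities of $Q$ are unrestricted.

\begin{thm}\label{thm:B}
In the Main Setting, suppose that $\cS$ has conical edges.
\begin{enumerate}
\item (Curvature bound) For each compact $K\subset M\setminus\cS$,
\[
\sup_i\int_K|F|^2+|\nabla\Phi|^2<\infty .
\]
The forms $\vartheta$ are bounded, so we may take $\vartheta=0$ in Theorem \ref{thm:Li}.
\item (Smooth convergence) There is a closed associative (resp. holomorphic) integral $(n-4)$-current $Z$ in $M\setminus\cS$, with finite mass and bounded support, such that the sequence converges smoothly on $M\setminus(\cS\cup\supp Z)$. As measures on $M\setminus\cS$,
\[
|F|^2\to|F_\infty|^2+4\pi^2\norm{Z}.
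\]
\item (Topology of the bubbling locus) Suppose $\cS$ is smooth. If $[\gamma]=0$ in $H^{n-4}(M,\cS;\R)$, then $Z=0$. If $\gamma$ is exact on the end of $M$, then
\begin{equation}\label{eq:massZ}
\Mass(Z)=\int_{M\setminus\cS}\big(c_2(P)+[F_\infty/2\pi]^2\big)\cup[\gamma_c].
\end{equation}
Here $\gamma_c$ is the closed form with compact support in $M\setminus\cS$ obtained from $\gamma$ by cutting off a primitive on the end, and a primitive near $\cS$ which pulls back to zero on $\cS$.
\end{enumerate}
\end{thm}

In particular, in the situation of \eqref{eq:massZ}, the convergence is smooth on all of $M\setminus\cS$ exactly when a characteristic number vanishes. This number is of the same kind as the relative Chern number in \cite{Li26}. We do not prove the curvature bound for arbitrary $Q$; see Section \ref{sect:open}.

\subsection{The method}

The 4-form $W=-\ip{F\wedge F}$ is closed, and $W\wedge\gamma$ has density $|F|^2-|\nabla\Phi|^2$. Near $\cS$ this is a difference of two terms whose integrals have size $m$. We avoid analysing that region, by testing $W$ against forms which are of size $1/m$ there. Such forms are very anisotropic, so we need the stress tensor to be nonnegative. This fails pointwise, even for instantons. We show that it holds on average, with relative error $C/\log m$, because the nonabelian curvature is concentrated on a small set. That rate is just enough to use weights like $\dist(\cdot,\cS)^{c\log m}$.

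\begin{rmk}
Several ingredients have precedents. Qualitative restrictions on concentrating solutions of linear constraints are studied by De Philippis-Rindler \cite{DR}, and by Gennaioli-Rindler \cite{GR} in their work on Bouchitt\'e's vanishing mass conjecture. We need a rate for one particular cone, and obtain it by a heat flow Bellman function in the manner of Petermichl-Volberg \cite{PV}. The mollified Chern form and the averaging over 2-cycles in Section \ref{sect:estimates} come from \cite{Li25}. The test forms are inspired by the rational convexity of Lagrangians (Duval-Sibony \cite{DuS}), by Duval's proof of the reverse isoperimetric inequality \cite{Duval}, and by convexity in calibrated geometry (Harvey-Lawson \cite{HL}). The bending in Section \ref{sect:edges} imitates the handle constructions of Gromov-Lawson \cite{GL} and Eliashberg \cite{El}.
\end{rmk}

\begin{Notation}
In the $G_2$ case put $X=M$. In the Calabi-Yau case put $X=M\times\R/\Z$ with the product $G_2$-structure, and pull all objects back to $X$, keeping their names. Then $(A,\Phi)$ is a $G_2$-monopole, $\cS$ is coassociative, and $\dim Y\le2$. Constants are independent of $i$, and all assertions are for large $i$.
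\end{Notation}

\section{Closed 4-forms concentrated on small sets}

\subsection{Linear algebra}

We use the cross product $\ip{a\times b,c}=\phi(a,b,c)$, and the convention $f\wedge\phi=-*f$ on $\Lambda^2_{14}=\{f:f\wedge\psi=0\}$. For a 4-form $W$ define
\[
\en(W)=*(W\wedge\phi),\qquad T(W)(a,b)=*(W\wedge a^\flat\wedge\iota_b\phi),\qquad \hat T=\en\,g-T .
\]
Since $\phi$ is parallel, $*(W\wedge d\iota_\xi\phi)=\ip{T,\nabla\xi}$ for every vector field $\xi$. Let $\Gamma$ be the convex cone generated by the forms $-f\wedge f$ with $f\in\Lambda^2_{14}$.

\begin{lem}\label{lem:algebra}
Let $W\in\Gamma$.
\begin{enumerate}
\item $|W|\le C\en$, the tensor $T$ is symmetric with trace $3\en$, and $-\en\le T\le\en$. For each associative plane $\cN$, we have $\tr_{\cN}T\geq\en/3$.
\item $2(*W)(a,b,c)=T(a,b\times c)+T(b,c\times a)-\hat T(c,a\times b)$.
\item If $W\wedge\nu^\flat=0$ for a unit vector $\nu$, then $T\nu=0$, and $T(b,b)=\hat T(\nu\times b,\nu\times b)$ for $b\perp\nu$. In particular $T\geq0$.
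\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Item 1}. We may take $W=-f\wedge f$. Contracting the vanishing 8-form $f\wedge f\wedge a^\flat\wedge\phi$ with $b$ gives
\[
\en=|f|^2,\qquad T(a,b)=|f|^2\ip{a,b}-2\ip{\iota_af,\iota_bf}.
\]
Let $f',f''$ be the components of $f$ in $\Lambda^2\cN$ and $\Lambda^2\cN^\perp$. The equation $f\wedge\psi=0$ makes each coefficient of $f'$ a signed sum of two coefficients of $f''$, so $|f'|^2\le2|f''|^2$. Hence $\tr_\cN T=|f|^2-2(|f'|^2-|f''|^2)\geq|f|^2/3$.

\textbf{Item 2}. The symmetry of $T$ says that $*W\in\Lambda^3_1\oplus\Lambda^3_{27}$. Both sides are $G_2$-equivariant and linear on this space. They agree when $*W$ is the volume form of an associative plane, for then $\en=1$ and $T$ is the projection onto the plane. Such forms span the space.

\textbf{Item 3}. We have $T\nu=0$ by definition. Apply item 2 to $(\nu,b,\nu\times b)$, using $\iota_\nu{*W}=0$.
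\end{proof}

\subsection{Positivity on average}

\begin{prop}\label{prop:positivity}
There are $s_0,C$ depending only on $M$ with the following property. Let $B\subset X$ be a ball of radius $s\le s_0$. Let $W=W_0+W_1$ be a smooth 4-form on $2B$, where $W_0$ is bounded, measurable and $\Gamma$-valued, and $\Vol\{W_0\neq0\}\le e^{-L}s^7$ for some $L\geq1$. If $\chi\geq0$ is supported in $B$, and $|\chi|+s|\nabla\chi|+|v|+s|\nabla v|\le1$, then
\[
\int\chi\,T(W)(v,v)\geq-\frac CL\int_{2B}\en(W_0)-C\int_{2B}\big(|W_1|+s|dW|\big).
\]
\end{prop}

\begin{proof}
We may assume $L$ is large. In Steps 1--3, $W$ is closed and compactly supported on flat $\R^7$, and $\Vol\{W_0\ne0\}\le e^{-L}$. Let $P_t$ be the heat semigroup, and put $I=\int\en(W_0)+|W_1|$ and $h_*=e^{-L/4}I$. Assuming $I>0$, define
\begin{gather*}
h=h_*+P_t\big(\en(W_0)+L|W_1|\big),\qquad y=\log(h/h_*)\geq0,\\
p=P_tW_0/h,\qquad q=L\,P_tW_1/h .
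\end{gather*}
Then $p\in\Gamma$, $\en(p)\le1$ and $|q|\le1$. Write $T=T(p)$ and $\hat T=\hat T(p)$, and let $\delta\in[0,1]$ be the negative part of the least eigenvalue of $T$.

\textbf{Step 1: a Kato type inequality}. The closedness of $P_tW$ gives
\begin{equation}\label{eq:closed}
dp+dy\wedge p=O(\mathcal R),\qquad\mathcal R=L^{-1}(|\nabla q|+|\nabla y|).
\end{equation}
Work at a point where $\delta>0$, and fix a unit vector $v$ with $Tv=-\delta v$ there. Put $D_k=\partial_k+\partial_ky$. By \eqref{eq:closed}, for constant vectors $b,c$,
\[
\sum_kD_kT(e_k,b)=O(\mathcal R|b|),\qquad\sum_kD_k(*p)(e_k,b,c)=O(\mathcal R|b||c|).
\]
The first relation with $b=v$ gives $\delta|\ip{\nabla y,v}|\le C(|(\nabla T)v|+\mathcal R)$. In the second, take $b=v$ and insert item 2 of Lemma \ref{lem:algebra}. The term $T(e_k,v\times c)$ is controlled by the first relation, and we are left with
\[
\sum_kD_k\big(T(v,c\times e_k)-\hat T(c,e_k\times v)\big)=O(\mathcal R|c|).
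\]
The terms containing $\nabla y$ add up to $-\ip{(\delta+\hat T)c,\nabla y\times v}$. Choose $c=(\delta+\hat T)^{-1}(\nabla y\times v)$, which is legitimate as $\hat T\geq0$. Since $|\nabla y|^2=\ip{\nabla y,v}^2+|\nabla y\times v|^2$, we obtain
\begin{equation}\label{eq:kato}
|\nabla y|\le C\big(\delta^{-1}|(\nabla T)v|+|(\nabla\hat T)(\delta+\hat T)^{-1}|+\delta^{-1}\mathcal R\big).
\end{equation}

\textbf{Step 2: a convex function}. Let $j_\kappa(\lambda)=\sqrt{\lambda^2+\kappa^2}-\lambda$, and
\[
\Psi(p,q,\kappa)=\tr j_\kappa(T)+\tr j_\kappa(\hat T)+L^{-1}|q|^2 .
\]
This is jointly convex, because $\tr\sqrt{T^2+\kappa^2}$ is the nuclear norm of the block matrix $(T,\kappa\,\mathrm{Id})$. For $\kappa\geq1/L$ we have
\begin{equation}\label{eq:Psi}
2\delta\le\Psi\le14\delta+15\kappa,\qquad\Psi_\kappa\geq0,\qquad\Psi_{\kappa\kappa}\le14/\kappa .
\end{equation}
At a diagonal matrix with eigenvalues $\lambda_k$, the Hessian of $\tr j_\kappa$ is diagonal in the matrix entries. The weight of the entry $(k,l)$ is the mean of $j_\kappa''$ between $\lambda_k$ and $\lambda_l$. Now $j_\kappa''\geq\kappa^2/(8b^3)$ within distance $b=\sqrt{\lambda_k^2+\kappa^2}$ of $\lambda_k$. So for $|\lambda_k|,|\lambda_l|\le2$ and $\kappa\le1$, this weight is at least $c\kappa^2/(\lambda_k^2+\kappa^2)$.

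Let $\mathcal H$ be the sum over $k$ of the Hessian of $\Psi$ evaluated on $(\partial_kp,\partial_kq,0)$. If $\kappa<\delta$, we deduce
\[
\mathcal H\geq c\kappa^2\big(\delta^{-2}|(\nabla T)v|^2+|(\nabla\hat T)(\delta+\hat T)^{-1}|^2\big)+2L^{-1}|\nabla q|^2 .
\]
If also $\kappa\geq C_*/L$ with $C_*$ large, the term $|\nabla y|/(L\delta)$ in \eqref{eq:kato} can be absorbed. Thus
\begin{equation}\label{eq:coercive}
\kappa^2|\nabla y|^2\le C_1\mathcal H\qquad\text{when }C_*/L\le\kappa<\delta,
\end{equation}
with $C_1$ independent of $C_*$.

\textbf{Step 3: a subsolution}. For $y<L$ put $\kappa=\kappa(y)=C_*/(L-y)$ and $G=\Psi(p,q,\kappa)-30\kappa$. Let $\mathcal B=h\max(G,0)$, extended by zero where $y\geq L$. By \eqref{eq:Psi}, $G>0$ forces $\kappa<\delta\le1$. Since $h$, $hp$ and $hq$ solve the heat equation,
\[
\frac{(\Delta-\partial_t)(hG)}h=\sum_k\mathrm{Hess}\,\Psi(\partial_kp,\partial_kq,\partial_k\kappa)+(\Psi_\kappa-30)(\kappa'+\kappa'')|\nabla y|^2,
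\]
where $\Delta=\sum\partial_k^2$. By joint convexity, the sum is at least $\frac12\mathcal H-\Psi_{\kappa\kappa}|\nabla\kappa|^2$. As $\kappa'=\kappa^2/C_*$ and $\kappa''=2\kappa^3/C_*^2$, where $G>0$ the right side is at least $\frac12\mathcal H-CC_*^{-1}\kappa^2|\nabla y|^2$. We fix $C_*$ so large that this is nonnegative, by \eqref{eq:coercive}. Then $\mathcal B$ is a bounded subsolution of the heat equation.

At time zero, $\mathcal B\le14h_*e^L$, and $\mathcal B$ vanishes where $W_0=0$. At time $t=L^{-2}$ the heat kernel is at most $CL^7$, so $\mathcal B\le CL^7h_*\le I/L$. At the same time $h\le h_*+CL^8I$, whence $y\le L/2$ and $\kappa\le2C_*/L$. Since $2h\delta\le\mathcal B+30\kappa h$, we conclude that
\begin{equation}\label{eq:heat}
T(P_tW_0)\geq-C\big(L^{-1}P_t\en(W_0)+P_t|W_1|+L^{-1}I\big),\qquad t=L^{-2}.
\end{equation}

\textbf{Step 4: localisation}. Suppose next that $W$ is given on the flat ball $B_3$, that $\chi$ is supported in $B_1$ with bounded $C^1$-norm, and that $v$ is constant. The averaged homotopy operator \cite{IL} gives $W=d\alpha+\alpha'$, with $\norm{\alpha}_{L^1}\le C\norm W_{L^1}$ and $\norm{\alpha'}_{L^1}\le C\norm{dW}_{L^1}$. Take a cutoff $\zeta$ equal to one on $B_2$, and apply \eqref{eq:heat} to
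\[
d(\zeta\alpha)=\zeta W_0+(\zeta W_1-\zeta\alpha'+d\zeta\wedge\alpha).
\]
Integrate against $\chi$. We have $|P_t\chi-\chi|\le C/L$, and in particular $P_t\chi\le C/L$ on $\supp d\zeta$. This gives the required inequality, with integrals over $B_3$.

In general, use a partition of unity to split $\chi$ into pieces supported in balls of radius $s/L$. In normal coordinates on the tripled balls, $\phi$ and $v$ are constant up to $O(1/L)$. So $W_0$ lies in the flat cone $\Gamma$ up to an error $O(|W_0|/L)$, which we move into $W_1$. After rescaling, $\{W_0\neq0\}$ has volume at most $CL^7e^{-L}\le e^{-L/2}$. Apply the flat case with $L/2$ in place of $L$, and sum.
\end{proof}

\section{Some estimates on $G_2$/Calabi-Yau monopoles}\label{sect:estimates}

Nothing is assumed about $Q$ in this section or the next.

\subsection{Subtracting the harmonic form}

By item 1 of Theorem \ref{thm:Li}, $\int_KV\le C_K$ for compact $K$. The space of $L^2$-harmonic 2-forms is finite dimensional, so by unique continuation, for any fixed ball $B$,
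\begin{equation}\label{eq:theta}
\sup r^n|\vartheta|^2\le C\norm\vartheta_{L^2}^2\le C_B\Big(1+\int_B|F|^2\Big).
\end{equation}
Taking $B$ away from $\cS$ shows that these quantities are $o(m)$. Also $\vartheta\wedge\psi=0$, since $*(\vartheta\wedge\psi)$ is an $L^2$-harmonic 1-form and vanishes by the Bochner formula. Define
\[
\Fo=F-m^{-1}\vartheta\,\Phi,\qquad\Wo=-\ip{\Fo\wedge\Fo},\qquad\cY=|\Fo|^2+|\nabla\Phi|^2 .
\]
Then $\Fo\wedge\psi=*\nabla\Phi$ and $[\Fo,\Phi]=[F,\Phi]$. The $\Lambda^2_7$-part of $\Fo$ has squared norm $|\nabla\Phi|^2/3$. Hence $|\nabla\Phi|^2\le3|\Fo|^2$, and
\begin{equation}\label{eq:W14}
\Wo=W^{14}+O(|\Fo||\nabla\Phi|),\qquad W^{14}\in\Gamma,\qquad\en(W^{14})=|\Fo|^2-\tfrac13|\nabla\Phi|^2 .
\end{equation}
Monopoles solve the Yang-Mills-Higgs equations $\nabla^*\nabla\Phi=0$ and $d_A^*F=[\nabla\Phi,\Phi]$. The latter equation and the Bianchi identity hold for $\Fo$ with errors $O(m^{-1}|\vartheta||\nabla\Phi|)$. So the usual computation shows that the stress tensor
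\[
\cT(b,c)=\cY\ip{b,c}-2\ip{\iota_b\Fo,\iota_c\Fo}-2\ip{\nabla_b\Phi,\nabla_c\Phi}
\]
satisfies
\begin{equation}\label{eq:stress}
|d\Wo|+|\mathrm{div}\,\cT|\le Cm^{-1/2}r^{-n/2}\cY,\qquad\cT=T(\Wo)+O(|\Fo||\nabla\Phi|).
\end{equation}

\subsection{Flux quantisation and the Higgs energy}

Where $\Phi\neq0$, the form $\varpi=\ip{\hat\Phi,F-\frac18[\nabla\hat\Phi\wedge\nabla\hat\Phi]}$ is the curvature of an eigenline bundle of $\Phi$. So it is closed with periods in $2\pi\Z$. Take a cutoff $\zeta$ equal to $0$ on $[0,\frac14]$ and $1$ on $[\frac12,1]$, and put
\[
\tilde F=\zeta(|\Phi|/m)(\varpi-\vartheta),\qquad J=d\tilde F .
\]
Since $\ip{\hat\Phi,F}-\vartheta=\ip{\hat\Phi,\Fo}-m^{-1}V\vartheta$, we have
\begin{align}
|J|&\le Cm^{-1}|\nabla\Phi|\big(|\Fo|+m^{-1}V|\vartheta|+m^{-2}|\nabla\Phi|^2\big),\label{eq:J}\\
|(m\tilde F-\ip{\Phi,F})\wedge\psi|&\le C\big(V|\Fo|+m^{-1}|\nabla\Phi|^2\big).\label{eq:compare}
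\end{align}

\begin{lem}\label{lem:flux}
Let $K\subset\mathrm{int}\,K'$ be compact domains in a $G_2$-manifold. Suppose $(A,\Phi)$ and $\vartheta$ are as above on $K'$, with $|\Phi|\le m$ and $|\vartheta|^2\le m$. Put
\[
\mathfrak v=1+\int_{K'}V,\qquad E=\mathfrak v+\int_{K'}|\Fo|^2,\qquad\epsilon=\mathfrak vE/m,
\]
and assume $\epsilon\le1$. Then, with $C,c>0$ independent of the fields:
\begin{enumerate}
\item $\int_K|\nabla\Phi|^4\le Cm^4E$ and $\int_K|J|\le CE/m$.
\item Fix a closed oriented surface $S$, a closed ball $\mathcal P\subset\R^d$, and a smooth family of maps $h_v:S\to K$, $v\in\mathcal P$, such that each $v\mapsto h_v(x)$ is a submersion. If $\epsilon$ is small, there is $k\in2\pi\Z$ with
\[
\int_{\mathcal P}\Big|\int_Sh_v^*\tilde F-k\Big|dv\le C\epsilon^cE/m .
\]
\item For 4-forms $\eta$ supported in $K$, we have $|\int J\wedge\eta|\le C\epsilon^c\norm\eta_{C^1}E/m$.
\item For $0<\delta<1$, we have $\int_K|(m\tilde F-\ip{\Phi,F})\wedge\psi|\le C(\delta+\epsilon)E+C\delta^{-8}\mathfrak v^2$.
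\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Item 1}. For a cutoff $\chi$, let $I_1=\int\chi^4|\nabla\Phi|^4$ and $I_2=\int\chi^4|\nabla^2\Phi|^2$. The 1-form $\nabla\Phi$ is coclosed with differential $[\Fo,\Phi]$. The Weitzenb\"ock formula and $|F|\le|\Fo|+m^{1/2}$ give $I_2\le C(m^2E+E^{1/2}I_1^{1/2})$. Integrating $\chi^4|\nabla\Phi|^2\ip{\nabla\Phi,\nabla\Phi}$ by parts and using $|\Phi|\le m$ gives $I_1\le Cm^2(I_2+E)$. Hence $I_1\le Cm^4E$. The bound on $J$ follows from \eqref{eq:J} by Cauchy-Schwarz, as $m^{-2}V^2|\vartheta|^2\le V$.

\textbf{Item 2}. Let $f(v)=\int_Sh_v^*\tilde F$. The pushforward of the measure on $\mathcal P\times S$ has bounded density. By Cartan's formula, $\norm{\nabla f}_{L^1}\le C\int_K|J|\le CE/m$.

We have $f(v)\in2\pi\Z$ unless the function $g_v=m^{-1}V\circ h_v$ reaches $\frac12$ on $S$. On a surface,
\[
\norm g_\infty\le C\big(\norm g_1+\norm g_1^{1/5}\norm{\nabla g}_4^{4/5}\big).
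\]
Since $\int_{\mathcal P}\norm{g_v}_1\le C\mathfrak v/m$ and $\int_{\mathcal P}\norm{\nabla g_v}_4^4\le CE$, the exceptional $v$ have measure at most $C\epsilon^{1/2}$, by Cauchy-Schwarz. By the Poincar\'e inequality, $f$ is within distance one of its mean outside a set of measure $C\epsilon$. So $f$ equals a single $k\in2\pi\Z$ outside a set of measure $C\epsilon^{1/2}$. The Sobolev inequality gives $\norm{f-k}_{d/(d-1)}\le C\norm{\nabla f}_1$, and H\"older's inequality gains the factor $\epsilon^{1/2d}$.

\textbf{Item 3}. We may assume that $\epsilon$ is small, and that $\eta$ is supported in a small coordinate ball. Let $\Box$ be a coordinate 3-cube of side $\ell$, and $f(x)=\int_{x+\Box}J=\int_{x+\partial\Box}\tilde F$. The proof of item 2 applies to $f$ with constants independent of $\ell$, if we use the interpolation inequality on squares of fixed size containing the faces. Here $k=0$, because $\norm f_1\le CE/m$. Thus $\norm f_1\le C\epsilon^{1/14}E/m$.

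Now $\ell^{-3}f$ is an average of translates of one component of $J$. Replacing that component by $\ell^{-3}f$ changes $\int J\wedge\eta$ by at most $C\ell\norm\eta_{C^1}E/m$. Take $\ell=\epsilon^{1/56}$ and sum over the components.

\textbf{Item 4}. Combine \eqref{eq:compare} with $\int V|\Fo|\le\delta E+\delta^{-1}\int V^2$ and the Nash inequality $\int V^2\le\delta^2\int|\nabla V|^2+C\delta^{-7}\mathfrak v^2$.
\end{proof}

Below we use the identity, valid for compactly supported $\chi$,
\begin{equation}\label{eq:higgs}
\int\chi|\nabla\Phi|^2=-\int\ip{\Phi,F}\wedge d\chi\wedge\psi .
\end{equation}

\begin{prop}\label{prop:tail}
For each neighbourhood $U$ of $\cS$ there is a compact $K\subset U\setminus\cS$ such that, for every $\delta>0$ and all large $i$,
\[
\int_{X\setminus U}|\nabla\Phi|^2\le\delta\int_K|\Fo|^2+C_\delta .
\]
\end{prop}

\begin{proof}
Take a cutoff $\chi$ supported in $U$ and equal to one near $\cS$, and put $\alpha=d\chi\wedge\psi$. Note that $\vartheta\wedge\alpha=0$. Dividing \eqref{eq:higgs} by $m$ and passing to the limit gives $2\pi\Mass(Q)=-\int F_\infty\wedge\alpha$. Hence
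\[
\int_X(1-\chi)|\nabla\Phi|^2=m\int(a-F_\infty)\wedge\alpha .
\]
We apply Lemma \ref{lem:flux} on a fixed compact neighbourhood of $\supp\alpha$ in $U\setminus\cS$, where $\mathfrak v$ is bounded and $\epsilon\to0$. By item 4 of that lemma, it suffices to prove
\[
\int(\tilde F-F_\infty)\wedge\alpha=O(\epsilon^cE/m).
\]
By Poincar\'e duality in the interior of this neighbourhood, $\alpha=\sum c_j\alpha_j+d\eta$. Here $\eta$ has compact support, and pairing with $\alpha_j$ is the average of the integrals over a family of surfaces as in item 2, against a smooth probability density. The term $d\eta$ is handled by item 3, since $F_\infty$ is closed there. By item 2,
\[
\int\tilde F\wedge\alpha_j=k_{ij}+O(\epsilon^cE/m),\qquad k_{ij}\in2\pi\Z .
\]
On the other hand,
\[
|\tilde F-a+\vartheta|\le Cm^{-1}V(|F|+|\vartheta|)+Cm^{-2}|\nabla\Phi|^2,
\]
which tends to zero in $L^1$ on the neighbourhood because $V\le m$ and $\int|F|^2=o(m)$. So $\tilde F\to F_\infty$ in $L^1$ there. By discreteness, $k_{ij}=\int F_\infty\wedge\alpha_j$ for large $i$.
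\end{proof}

\subsection{Positivity of the stress tensor}

\begin{prop}\label{prop:local}
There are universal constants $c,p_0>0$ with the following property. Let $K\subset X$ be compact, and let $B$ be a ball of radius $s\in[(\log m)^{-2},s_0]$ with $10B\subset K$. For $0<\delta<1$ put
\begin{gather*}
E_B=\int_{10B}|\Fo|^2,\qquad\varepsilon_B=(1+E_B)/m,\\
\Err=(\delta+C_Ks^{-p_0}\varepsilon_B^c)E_B+C_K(\delta s)^{-p_0}.
\end{gather*}
Then $\int_{2B}|\Fo||\nabla\Phi|\le\Err$. For $\chi,v$ as in Proposition \ref{prop:positivity},
\[
\int\chi\,T(\Wo)(v,v)\geq-\frac C{\log m}E_B-\Err,
\]
where $C$ depends only on $M$.
\end{prop}

\begin{proof}
We allow $c,p_0,C_K$ to change in the course of the proof. Rescale $B$ to unit size. The parameter $\epsilon$ of Lemma \ref{lem:flux} is then at most $C_Ks^{-13}\varepsilon_B$. By \eqref{eq:higgs} and items 3 and 4 of that lemma, $\int_{2B}|\nabla\Phi|^2\le\Err$. (This is trivial if $\epsilon>1$.) Using this with $\delta^2$ in place of $\delta$, Cauchy-Schwarz gives the first assertion.

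Next we show that $\Fo$ is concentrated. We have
\[
\Fo=(F-m^{-1}a\Phi)+m^{-1}(a-\vartheta)\Phi,\qquad|F-m^{-1}a\Phi|\le|F^\perp|+2m^{-1}V|F| .
\]
By Theorem \ref{thm:Li} and $V\le m$, it follows that $\int_K|\Fo|\le C_K$. So the set $\mathcal O=2B\cap\{|\Fo|>m^{1/4}\}$ has volume at most $C_Km^{-1/4}\le m^{-1/5}s^7$.

The monopole equation gives $da=m^{-1}\ip{\nabla\Phi\wedge F}$ and $d{*a}=-da\wedge\phi$, see \cite[Section 2.5]{Li25}. Hence
\[
|(d+d^*)a|\le C(m^{-1}|\Fo|^2+m^{-1/2}|\Fo|).
\]
Using a local Green operator, we write $a-\vartheta=b_1+b_2$ on $4B$, with $b_1$ harmonic and $\norm{b_2}_{L^1}\le C_K\varepsilon_B^{1/2}$. As $a-\vartheta$ is bounded in $L^1(K)$, we get $|b_1|\le C_Ks^{-7}$ on $2B$. Thus $\Fo=m^{-1}b_1\Phi+F_2$. The Poincar\'e inequality gives $\int_{2B}V^2\le C_K(s^{-7}+E_B)$, and so
\[
\int_{2B}|F_2|\le\int_{2B}\big(|F^\perp|+2m^{-1}V(|\Fo|+|\vartheta|)+|b_2|\big)\le C_Km^{-1/2}(s^{-7}+E_B).
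\]
Therefore, as $\varepsilon_B\geq1/m$,
\[
\int_{2B\setminus\mathcal O}|\Fo|^2\le\sup_{2B}|b_1|\int_{2B}|\Fo|+m^{1/4}\int_{2B}|F_2|\le\Err .
\]
Now apply Proposition \ref{prop:positivity} to $\Wo$, with $W_0=1_{\mathcal O}W^{14}$ and $L=\frac15\log m$. The terms $W_1$ and $d\Wo$ contribute at most $\Err$, by \eqref{eq:W14} and \eqref{eq:stress}.
\end{proof}

\section{Convex collars}

\subsection{The outer energy controls the inner energy}

\begin{Def}
A \emph{convex collar} with constant $c_0>0$ is a compact domain $\cK\subset X\setminus\cS$, with a smooth function $u>0$ and a 2-form $\eta$, subject to the following conditions. For some $u_0>0$, the function $\tau=\log(u/u_0)$ maps $\cK$ onto an interval $[t_*,0]$, and $\partial\cK=\tau^{-1}\{t_*,0\}$. We require
\[
|\nabla u|+u|\nabla^2u|+u^2|\nabla^3u|+u^{-1}|\eta|+|\nabla\eta|\le c_0^{-1},
\]
and, with $\lambda_1=\iota_{u\nabla u}\phi$,
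\begin{equation}\label{eq:convex}
*\big(W\wedge(d\lambda_1+d\tau\wedge\eta)\big)\geq c_0\,\en(W)\qquad\text{for all }W\in\Gamma .
\end{equation}
\end{Def}

Fix an integer $N\geq2p_0+9$, large in terms of $c_0$. For a function $w(\tau)$ with $w'\geq Nw\geq0$, put $\lambda_w=w'\lambda_1+w\eta$. Then
\[
d\lambda_w=w'(d\lambda_1+d\tau\wedge\eta)+w''\,du\wedge\iota_{\nabla u}\phi+w\,d\eta,
\]
so that
\begin{equation}\label{eq:test}
*(W\wedge d\lambda_w)\geq\tfrac12c_0w'\en(W)+w''\,T(W)(\nabla u,\nabla u)\qquad\text{for }W\in\Gamma .
\end{equation}

\begin{prop}\label{prop:reverse}
There is $\sigma_0$, depending only on $c_0$ and $M$, with the following property. On a convex collar with $t_*+\sigma_0\le-2$, put $E(t)=\int_{\{t\le\tau\le0\}}|\Fo|^2$. Then for large $i$,
\[
E(t_*+\sigma_0)\le C_\cK\,(1+E(-1)).
\]
\end{prop}

\begin{proof}
Put $\cE=1+E(-1)$. Recall that $E(t_*)=o(m)$.

\textbf{Step 1: a weighted inequality}. We claim that there are $c_1\in(0,1]$ and $c_3>0$ independent of $\cK$, and $c_2>0$ depending on $\cK$, such that
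\begin{equation}\label{eq:iterate}
E(t+3\sigma)\le C_\cK\,\sigma^{-N}\big(\cE+me^{-H\sigma}\big)
\end{equation}
whenever $t\geq t_*+1$, $\sigma>0$, $t+2\sigma\le-2$, and
\[
1\le H\le\min\Big\{c_1\log m,\ c_2\Big(\frac m{1+E(t)}\Big)^{c_3}\Big\}.
\]
We may assume $H\sigma\geq1$, since otherwise the claim is trivial. Put $\tau_1=t+2\sigma$, and
\[
w=\Big(\frac{e^\tau}H\log\big(1+e^{H(\tau-\tau_1)}\big)\Big)^N,\qquad\ell=\min\{1,\,(\tau-\tau_1)_++H^{-1}\}.
\]
With constants depending only on $N$, we have
\[
Nw\le w'\asymp w/\ell,\qquad0\le w''\le Cw'/\ell,\qquad|w'''|\le Cw'/\ell^2 .
\]
Moreover $w\le C_\cK\ell^N$. For $\tau\le\tau_1-\sigma$ we have $w+w'+w''\le Ce^{-H\sigma}$, and for $\tau\geq\tau_1+\sigma$ we have $w'\geq C_\cK^{-1}\sigma^N$.

Let $\chi(\tau)$ be a cutoff in $\cK$, equal to one on $[t_*+1,-\frac12]$. By Stokes and \eqref{eq:stress},
\[
\int\Wo\wedge d(\chi\lambda_w)\le C_\cK m^{-1/2}\int\chi w'|\Fo|^2 .
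\]
In this inequality, the regions $\{\tau\geq-1\}$ and $\{\tau\le\tau_1-\sigma\}$ contribute at most $C_\cK(\cE+me^{-H\sigma})$. Where $\chi=1$, \eqref{eq:W14} and \eqref{eq:test} give
\begin{equation}\label{eq:pointwise}
*(\Wo\wedge d\lambda_w)\geq\tfrac12c_0w'|\Fo|^2-Cw'|\Fo||\nabla\Phi|+w''T(\Wo)(\nabla u,\nabla u).
\end{equation}

Cover $\{\tau_1-\sigma\le\tau\le-1\}$ by balls $B$ of radius $s=c'\min(u,1)\ell$, evaluated at the centre, such that the balls $10B$ have bounded overlap. Here $c'$ is small in terms of $c_0$ and $M$. Then $10B\subset\{t\le\tau\le-\frac12\}$, and on $10B$ each of $\ell$ and $w'$ is constant up to a bounded factor. Also $s\geq C_\cK^{-1}/H\geq(\log m)^{-2}$.

Using a partition of unity, apply Proposition \ref{prop:local} on each ball with $\delta=\delta_0\ell$. The last two terms of \eqref{eq:pointwise} then integrate to at least
\[
-C\Big(\frac H{\log m}+\delta_0+C_\cK H^{p_0+1}\Big(\frac{1+E(t)}m\Big)^c\Big)\int\chi w'|\Fo|^2-C_\cK\sup\big(w\ell^{-2p_0-9}\big).
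\]
Here $C$ is independent of $\cK$, and the supremum is bounded by the choice of $N$. Take $c_3=c/(p_0+1)$, and take $\delta_0,c_1,c_2$ small. The negative multiple of $\int\chi w'|\Fo|^2$ is then absorbed by the first term of \eqref{eq:pointwise}. We obtain $\int\chi w'|\Fo|^2\le C_\cK(\cE+me^{-H\sigma})$, which implies \eqref{eq:iterate}.

\textbf{Step 2: iteration}. Put $H^*=c_1\log(m/\cE)$. This tends to infinity and is at most $c_1\log m$. Starting from $t_0=t_*+1$, define
\[
\varepsilon_j=\frac{1+E(t_j)}m,\qquad H_j=\min\{H^*,c_2\varepsilon_j^{-c_3}\},\qquad t_{j+1}=t_j+3H_j^{-1/2}.
\]
If $H_j<H^*$, then $\cE/m\le e^{-\sqrt{H_j}}$. So \eqref{eq:iterate} with $\sigma=H_j^{-1/2}$ gives
\[
\varepsilon_{j+1}\le C_\cK H_j^{N/2}e^{-\sqrt{H_j}} .
\]
Since $H_0\to\infty$ with $i$, we get $H_{j+1}\geq\min\{H^*,4H_j\}$ for large $i$. After finitely many steps $H_j=H^*$, and $t_j\le t_0+6H_0^{-1/2}\le t_*+2$. Apply \eqref{eq:iterate} once more, with $\sigma=1/c_1$, for which $me^{-H^*\sigma}=\cE$. The Proposition follows with $\sigma_0=2+3/c_1$.
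\end{proof}

\subsection{Smooth convergence near infinity}

\begin{lem}\label{lem:small}
There is $\epsilon_0>0$ such that, if $B(x,s)\subset M\setminus\cS$, $s\le\epsilon_0r(x)$, and
\[
\limsup_{i\to\infty}s^{4-n}\int_{B(x,s)}\cY<\epsilon_0,
\]
then the sequence converges smoothly near $x$.
\end{lem}

\begin{proof}
By \eqref{eq:stress}, the usual monotonicity formula holds for $\cY$ up to a bounded factor. So the normalised integral of $\cY$ is at most $C\epsilon_0$ on balls of radius $m^{-1/4}$ near $x$. On these balls the normalised integral of $|\vartheta|^2$ is $o(1)$.

We may therefore apply Yang-Mills $\epsilon$-regularity \cite{Nak} to the connection $\mathbb A=A+\Phi\,d\mathsf t$ on $M\times\R$, as in \cite[Lem. 2.2]{Li26}. This gives $|\nabla^jF_{\mathbb A}|\le C_jm^{(2+j)/4}$ near $x$. In particular $|\nabla\Phi|\le Cm^{1/2}$. As $V$ is bounded in $L^1$, we get $|\Phi|\geq m/2$.

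Covariant differentiation in $\mathsf t$ is $\mathrm{ad}_\Phi$, which multiplies norms on $\Phi^\perp$ by $2|\Phi|$. Hence for all $j,k$,
\[
|(\nabla^jF_{\mathbb A})^\perp|\le C_{jk}\,m^{(2+j+k)/4-k}.
\]
So $F^\perp$ and $\nabla\hat\Phi$ decay faster than any power of $m$, with all derivatives. By the Yang-Mills-Higgs equations, the same is true of $(d+d^*)\ip{\hat\Phi,F}$ and $\Delta|\Phi|$. Elliptic estimates now show that $V$ is bounded, and upgrade the $L^1$ convergence in Theorem \ref{thm:Li} to $C^\infty$ convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
On the end, $\nabla(r\nabla r)=g_M+O(r^{\nu_0})$, and $\tr_{TM}T\geq2\en$ on $\Gamma$. So all sufficiently distant annuli are convex collars with $u=r$, $\eta=0$ and a uniform constant. Take one with $t_*=-\sigma_0-3$ and $u_0$ large. By Proposition \ref{prop:reverse},
\[
E(-3)\le C(1+E(-1)).
\]

Let $f(r)$ increase from $0$ to $1$ on $\{-\frac52\le\tau\le-\frac32\}$. Proposition \ref{prop:local} on finitely many fixed balls, together with \eqref{eq:stress}, shows that for every $\delta>0$ and large $i$,
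\[
\int rf'\,\cT(\nabla r,\nabla r)\geq-b,\qquad b:=\delta E(-3)+C_\delta .
\]
The trace of $\cT$ on $M$ is at least $(n-4)\cY$, and $\cT\le\cY g$. Apply the divergence theorem on $M_R$ to $\cT(fr\nabla r,\cdot)$, using \eqref{eq:stress}. For a suitable $C_2$, the function $I(R)=\int_{M_R}f(1-C_2r^{\nu_0})\cY$ satisfies
\[
(n-4)I(R)-b\le R(1+CR^{\nu_0})I'(R),\qquad R\geq u_0 .
\]
We took $u_0$ so large that $C_2r^{\nu_0}\le\frac12$ on $\supp f$.

By item 4 of Theorem \ref{thm:Li} and \eqref{eq:theta}, for each $i$ the ratio $R^{4-n}I(R)$ tends to the constant
\[
c_\beta=\lim_{R\to\infty}R^{4-n}\int_{M_R\setminus M_{u_0}}|F_\infty|^2 .
\]
Integrating the differential inequality from infinity gives
\[
I(R)\le c_\beta R^{n-4}(1+CR^{\nu_0})+b .
\]
In particular $E(-1)\le2I(u_0)\le C+2b$. Choosing $\delta$ small, we conclude that $E(-3)$ and $b$ are bounded.

So $\cY$ converges weakly to a measure $\mu$ on $\{r>u_0\}$, with $\mu(M_R)\le(c_\beta+o(1))R^{n-4}$. Since $m^{-1}\ip{\Phi,\Fo}\to F_\infty$ in $L^1_{loc}$, we have $\mu\geq|F_\infty|^2$. The difference of these two measures therefore has mass $o(R^{n-4})$ on $M_R$. For a ball $B(x,s)$ with $s=\kappa r(x)$, it follows that
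\[
s^{4-n}\mu\big(\overline{B(x,s)}\big)\le C\kappa^4+\kappa^{4-n}o(1)\qquad\text{as }r(x)\to\infty .
\]
Fix $\kappa$ small, and apply Lemma \ref{lem:small}.
\end{proof}

\section{Cycles with conical edges}\label{sect:edges}

From now on $\cS$ has conical edges. Let $\rho$ equal $|z|$ near $Y$, and extend it to a smooth positive function away from $Y$. For a unit normal vector $z/|z|$ at $y\in Y$, let $\theta$ be its spherical distance from $\Sigma_y$.

\subsection{Convex neighbourhoods}

\begin{prop}\label{prop:handle}
There is a function $u\asymp\dist(\cdot,\cS)$ near $\cS$, smooth off $\cS$, and a 2-form $\eta$, such that for some $u_0$ all the sets $\{u_0e^{t_*}\le u\le u_0\}$ are convex collars with the same constant $c_0$. Moreover, given $\epsilon_1>0$, we can arrange that where $u/\rho$ is small,
\begin{equation}\label{eq:hess}
u\nabla^2u=P_\cN-\nu\otimes\nu+O(\epsilon_1),\qquad\nabla u=\nu+O(\epsilon_1).
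\end{equation}
Here $P_\cN$ is the projection onto an associative plane $\cN$, and $\nu\in\cN$ is a unit vector.
\end{prop}

\begin{proof}
We first construct $u$, with $|\nabla u|\asymp1$ and $|\nabla^ku|\le C_ku^{1-k}$, such that
\begin{equation}\label{eq:levi}
u\ip{T(W),\nabla^2u}\geq c\,\en(W)\qquad\text{whenever }W\in\Gamma,\ W\wedge du=0 .
\end{equation}
For $u\nabla^2u$ in a bounded set, this condition is stable under small perturbations of $u\nabla^2u$, $du$ and $\phi$, because $G_2$ acts transitively on unit vectors. It follows from \eqref{eq:hess} when $\epsilon_1$ is small. Indeed, if $W\wedge\nu^\flat=0$, item 3 of Lemma \ref{lem:algebra} gives $\ip{T,P_\cN-\nu\otimes\nu}=\en$.

\textbf{Step 1: the flat model}. Consider a coassociative cone $\R^d\times C(\Sigma_y)$ in $\R^d\times\R^{7-d}$, with $d\le2$. We seek $u=\rho\,\upsilon(\theta)$, where $\upsilon=\sin\theta$ for small $\theta$, and $\upsilon$ is constant for $\theta\geq\theta_2$. Here $\theta_2$ is small. Put $q=\upsilon'/\upsilon\geq0$.

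Let $\hat\rho,\hat\theta$ be the unit vectors along $\nabla\rho,\nabla\theta$. The unit normal to the level sets is $\nu=(\hat\rho+q\hat\theta)/\sqrt{1+q^2}$. Let $n_1,n_2,n_3$ be an orthonormal basis of the normal space of the cone at the nearest point, with $n_1$ pointing towards the given point. Writing $P_z$ for the projection onto $\R^{7-d}$, we have
\[
\rho^2\nabla^2\log u=P_z-2\hat\rho\otimes\hat\rho+q'\,\hat\theta\otimes\hat\theta+\frac q\theta(n_2\otimes n_2+n_3\otimes n_3)+O(q).
\]
Let $W\in\Gamma$ satisfy $W\wedge\nu^\flat=0$ and $\en=1$. By Lemma \ref{lem:algebra}, $0\le T\le1$ and $T\nu=0$. Hence
\[
\ip{T,P_z}\geq1,\qquad T(\hat\rho,\hat\rho)\le q,\qquad T(\hat\theta,\hat\theta)\le\frac1{1+q^2}.
\]
The normal space is associative, so
\[
|\ip{\nu\times n_2,n_3}|=\ip{\nu,n_1}\geq\frac{q\cos\theta}{\sqrt{1+q^2}}.
\]
On the other hand, $T+\hat T=g$, and both tensors lie between $0$ and $1$. Cauchy-Schwarz and item 3 of Lemma \ref{lem:algebra} give
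\[
|\ip{\nu\times n_2,n_3}|\le\sqrt{\hat T(\nu\times n_2,\nu\times n_2)}+\sqrt{T(n_3,n_3)}=\sqrt{T(n_2,n_2)}+\sqrt{T(n_3,n_3)} .
\]
Therefore
\begin{equation}\label{eq:bend}
\rho^2\ip{T,\nabla^2\log u}\geq1-\frac{|q'|}{1+q^2}+\frac{q^3}{4\theta(1+q^2)}-C_0q .
\end{equation}

We choose $q$ with $|q'|\le\frac14+q^3/(8\theta)$, as follows. Follow $q=\cot\theta$ up to a small $\theta_1$. Then follow the solution of $q'=-q^3/(10\theta)$, which satisfies $q^{-2}\geq\frac15\log(\theta/\theta_1)$. If $\theta_1$ is small enough, $q<\theta_2/100$ at $\theta_2/2$, and we can cut $q$ off to zero before $\theta_2$. Finally smooth the corner at $\theta_1$.

With this choice the right side of \eqref{eq:bend} is at least $\frac12$. This is clear if $C_0q\le\frac14$. Otherwise $q^3/(8\theta(1+q^2))\geq C_0q$, provided $\theta_2$ is small. Since $T\nu=0$, we have $u\ip{T,\nabla^2u}=u^2\ip{T,\nabla^2\log u}$. This proves \eqref{eq:levi} for $\theta$ bounded away from zero. For small $\theta$, $u$ is the distance to the cone, and \eqref{eq:hess} holds with error $O(\theta)$.

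\textbf{Step 2: transplanting}. By compactness of $Y$, one profile works for all $y$. Define $u$ fibrewise through $\Upsilon$ on $\{\rho\le\rho_1\}$. After rescaling by $\rho^{-1}$, the data are $O(\rho^\alpha)$-close to the flat model in every $C^k$. So \eqref{eq:levi} persists for $\theta$ bounded away from zero, if $\rho_1$ is small.

For small $\theta$, the function $u^2/2$ is smooth and vanishes to second order on $\cS\setminus Y$. Its Hessian there is the normal projection up to $O(\rho_1^\alpha)$, and its third derivatives are $O(1/\rho)$. By Taylor expansion, \eqref{eq:hess} holds with error $O(\rho_1^\alpha+u/\rho)$. The function $\dist(\cdot,\cS)^2/2$ has the same properties. Interpolate between the two by a cutoff on $\{\rho_1/2\le\rho\le\rho_1\}$, and use the distance function beyond. For $u_0$ small, this defines $u$ on $\{u\le u_0\}$.

\textbf{Step 3: the form $\eta$}. Put $\nu=\nabla u/|\nabla u|$. We have
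\[
*(W\wedge d\lambda_1)=T(\nabla u,\nabla u)+u\ip{T,\nabla^2u}.
\]
By \eqref{eq:levi} and compactness, there is a uniform $C$ with $*(W\wedge d\lambda_1)+C|W\wedge\nu^\flat|\geq c/2$ on the compact convex set $\{W\in\Gamma:\en=1\}$. By the minimax theorem, at each point there is a 2-form $\eta'$ with $|\eta'|\le C$ and
\[
*\big(W\wedge(d\lambda_1+\nu^\flat\wedge\eta')\big)\geq c/2
\]
on this set. The same $\eta'$, extended by parallel transport, works with $c/4$ on a ball of radius comparable to $u$. The condition is convex in $\eta'$, so we may patch by a partition of unity at scale $u$. Take $\eta=u\eta'/|\nabla u|$.
\end{proof}

We fix such a $u$, with $\epsilon_1$ small, and write $U=\{u<u_0\}$ and $U_\delta=\{u<\delta\}$.

\begin{lem}\label{lem:retract}
For all small $\delta$, and every smooth closed 4-form $W$ on $U$,
\[
\Big|\int_{U_\delta}W\wedge\phi\Big|\le C\int_{U_\delta\setminus U_{\delta/2}}|W|,
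\]
with $C$ independent of $\delta$.
\end{lem}

\begin{proof}
There is a Lipschitz retraction $\pi$ of a neighbourhood onto $\cS$. To construct it, first multiply $z$ near $Y$ by a cutoff function of $\theta$, equal to one near $\theta=0$. This maps the neighbourhood into the union of $Y$ and a thin conical tube about $\cS$. Then project to the nearest point of $\cS$.

We have $\pi^*\phi=0$ almost everywhere, since $\cS\setminus Y$ is coassociative and $\dim Y\le2$. The geodesic homotopy from $\pi$ to the identity thus gives a measurable 2-form $\lambda$ with $d\lambda=\phi$ and $|\lambda|\le Cu$. Take a cutoff $\chi$ supported in $U_\delta$, equal to one on $U_{\delta/2}$, with $|d\chi|\le C/\delta$. The Lemma follows from $\int W\wedge d(\chi\lambda)=0$.
\end{proof}

\subsection{Positive currents have finite mass}

\begin{prop}\label{prop:finite}
Let $\Theta$ be a closed 4-form on $U\setminus\cS$ whose coefficients are Radon measures. Suppose that $\Theta$ is $\Gamma$-valued and $T(\Theta)\geq0$. Then $\Theta$ has finite mass near $\cS$. Moreover $\int\Theta\wedge d\lambda=0$ for every smooth 2-form $\lambda$ which has compact support in $U\setminus Y$ and pulls back to zero on $\cS$.
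\end{prop}

\begin{proof}
Write $\en$ and $T$ for the measures $\en(\Theta)$ and $T(\Theta)$.

\textbf{Step 1: polynomial growth}. Test $\Theta$ with $\lambda_w$ for $w=(u-\delta)_+^N$, cut off near $u=u_0$. As a function of $\tau$, $w$ is convex and $w'\geq Nw$. By \eqref{eq:test} and $T\geq0$, letting $\delta\to0$ shows that $\int u^N\en$ is finite near $\cS$.

\textbf{Step 2: the smooth part}. Let $f(u)=\sqrt u\,\zeta(u/\delta)$, with $\zeta$ a nondecreasing cutoff vanishing near zero, so that $f'\geq f/2u$. Where $u/\rho$ is small, \eqref{eq:hess}, $T\geq0$ and $\tr_\cN T\geq\en/3$ give
\[
\ip{T,\nabla(f\nabla u)}\geq\frac fu\Big(\frac12\tr_\cN T-C\epsilon_1\en\Big)\geq\frac f{10u}\en .
\]
Test $\Theta$ with $\iota_\xi\phi$, where $\xi=\rho^{N+1}\chi(u/\theta_0\rho)f\nabla u$, and $\chi$ is a cutoff equal to one on $[0,\frac12]$ and supported in $[0,1]$. The derivative of $\rho^{N+1}$ produces a relative error $O(Nu/\rho)$, which is absorbed if $\theta_0$ is small. The derivative of $\chi$ is supported where $u\asymp\rho$, so it contributes a bounded amount by Step 1. Letting $\delta\to0$, and using Step 1 again on $\{u\geq\theta_0\rho/2\}$, we find that
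\begin{equation}\label{eq:weighted}
\int\rho^{N+1}\en<\infty\quad\text{near }\cS .
\end{equation}

\textbf{Step 3: the boundary condition}. Let $\lambda$ be as in the statement. By a partition of unity, we may assume $\lambda=\sum dx_j\wedge\beta_j+O(u)$, where the $x_j$ are local defining functions for $\cS$. Subtracting $d(\sum x_j\beta_j)$, we may assume $\lambda=O(u)$. With $\chi$ the cutoff from Lemma \ref{lem:retract},
\[
\int\Theta\wedge d\lambda=\int\Theta\wedge d(\chi\lambda).
\]
The right side is bounded by a constant times the mass of $\Theta$ on $U_\delta\cap\supp\lambda$. This tends to zero by \eqref{eq:weighted}.

\textbf{Step 4: the edge}. Let $\xi$ be the image under $\Upsilon$ of the radial field $z\cdot\partial_z$. It is tangent to $\cS$, so $\iota_\xi\phi$ pulls back to zero on $\cS$. Also $\nabla\xi=P_z+O(\rho^\alpha)$ and $\xi=\rho\nabla\rho+O(\rho^{1+\alpha})$. By Step 3 and \eqref{eq:weighted}, we have $\int\ip{T,\nabla(f\xi)}=0$ for
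\[
f=\chi(\rho)\Big(\frac\rho{\rho+\delta}\Big)^{N+1},
\]
where $\chi$ is a fixed cutoff equal to one near zero, with small support. Where $\chi=1$, we have $0\le\rho f'\le(N+1)f$. Since $\ip{T,P_z}\geq\en$ and $T\geq0$, it follows that $\ip{T,\nabla(f\xi)}\geq\frac12f\en$ there. The rest of the integral is bounded independently of $\delta$, by \eqref{eq:weighted}. Letting $\delta\to0$ shows that the mass is finite near $Y$.
\end{proof}

\section{The curvature bound and the bubbling locus}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $Q=0$, then $\nabla\Phi=0$ and the curvature bound is \eqref{eq:energy}. So in proving this bound we may assume $\cS\neq\emptyset$.

\textbf{Item 1}. Let $W=-\ip{F\wedge F}$. It is closed, and $\en(W)=|F|^2-|\nabla\Phi|^2$. By \eqref{eq:energy} and Lemma \ref{lem:retract}, for small $\delta$ and large $R$,
\begin{equation}\label{eq:global}
\int_{M_R\setminus U_\delta}|F|^2\le CR^{n-4}+\int_{M\setminus U_\delta}|\nabla\Phi|^2+C\int_{U_\delta\setminus U_{\delta/2}}|F|^2,
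\end{equation}
with $C$ independent of $\delta$. Put
\[
\cE=1+\int_{\{u_0/e\le u\le u_0\}}|F|^2 .
\]
By \eqref{eq:theta}, $\sup|\vartheta|^2\le C\cE$. By Propositions \ref{prop:handle} and \ref{prop:reverse},
\begin{equation}\label{eq:inner}
\int_K|F|^2+|\Fo|^2\le C_K\cE\qquad\text{for each compact }K\subset U\setminus\cS .
\end{equation}

Suppose that $\cE\to\infty$ along a subsequence. By \eqref{eq:inner}, we may assume that $\cE^{-1}\Wo\to\Theta$ and $\cE^{-1}|F|^2\to\mu$ as measures on $U\setminus\cS$. The limit $\Theta$ is closed by \eqref{eq:stress}.

On any fixed ball away from $\cS$ we have $\varepsilon_B\to0$, and the parameter $\delta$ in Proposition \ref{prop:local} is arbitrary. That Proposition and \eqref{eq:W14} therefore show that $\Theta$ is $\Gamma$-valued, that $\en(\Theta)=\lim\cE^{-1}|\Fo|^2$, and that $T(\Theta)\geq0$. By Proposition \ref{prop:finite}, $\Theta$ has finite mass near $\cS$. So does $\mu$, since $\mu\le2\en(\Theta)+C\,d\mathrm{vol}$.

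Now divide \eqref{eq:global} by $\cE$, and let $i\to\infty$. The Higgs term disappears, by Proposition \ref{prop:tail} and \eqref{eq:inner}. We obtain
\[
1\le C\mu\{\delta/2\le u\le\delta\}
\]
for all small $\delta$. This contradicts the finiteness of $\mu$ near $\cS$.

Hence $\cE$ is bounded. Then \eqref{eq:inner}, Proposition \ref{prop:tail} and \eqref{eq:global} give the curvature bound, and $|\nabla\Phi|^2\le3|F|^2$ gives the Higgs bound. The forms $\vartheta$ are bounded and lie in a lattice. So they are constant along a subsequence, and can be absorbed into $F_\infty$.

\textbf{Item 2}. The connections $\mathbb A=A+\Phi\,d\mathsf t$ on $(X\setminus\cS)\times\R$ are $Spin(7)$-instantons. Their energy density $|F|^2+|\nabla\Phi|^2$ is now locally bounded in $L^1$. We use the compactness theorem of Tian \cite[Thm. 4.2.3]{Tian}, in its local form. It says that a subsequence converges smoothly modulo gauge, outside a closed set of locally finite $\mathcal H^4$-measure. Moreover the energy densities, and the forms $\frac12\Tr(F_{\mathbb A}\wedge F_{\mathbb A})$, converge to those of the limit connection plus $4\pi^2\norm{\mathcal C}$ and $4\pi^2\mathcal C$ respectively, where $\mathcal C$ is an integer rectifiable Cayley current.

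On the regular set, Lemma \ref{lem:small} identifies the limit connection with the abelian monopole $(F_\infty,\Phi_\infty)$. By translation invariance, $\mathcal C$ is the product of $\R$ with an associative current $Z$. In the Calabi-Yau case this is in turn the product of the circle with a holomorphic current, which we also call $Z$. Thus on $M\setminus\cS$,
\begin{gather}
W\to-F_\infty\wedge F_\infty+4\pi^2Z,\label{eq:limitW}\\
|F|^2+|\nabla\Phi|^2\to|F_\infty|^2+|d\Phi_\infty|^2+4\pi^2\norm Z .\notag
\end{gather}
The first line shows that $Z$ is closed. Wedging it with $\gamma$ and adding the second line gives the limit of $|F|^2$.

Away from $\supp Z$ the limiting energy measure has smooth density, so Lemma \ref{lem:small} gives smooth convergence there. By Theorem \ref{thm:A}, $\supp Z$ is bounded. The 4-form dual to an associative plane lies in $\Gamma$, and its tensor $T$ is a projection. So Proposition \ref{prop:finite} applies to $Z$, which therefore has finite mass.

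\textbf{Item 3}. Here $Y=\emptyset$. Since $Z$ is closed off $\cS$ and has bounded support, Proposition \ref{prop:finite} shows that $Z(d\lambda)=0$ for every smooth $(n-5)$-form $\lambda$ on $M$ which pulls back to zero on $\cS$. If $[\gamma]=0$ in $H^{n-4}(M,\cS;\R)$, then $\gamma=d\lambda$ for such a form. Hence $\Mass(Z)=Z(\gamma)=0$.

If $\gamma$ is exact on the end, then $\gamma-\gamma_c$ is of this type, so $\Mass(Z)=Z(\gamma_c)$. The form $W/4\pi^2$ represents $c_2(P)$. Pairing \eqref{eq:limitW} with $\gamma_c$ gives \eqref{eq:massZ}.
\end{proof}

\section{Discussions}\label{sect:open}

The natural general statement remains open.

\begin{Question}
Does the curvature bound of Theorem \ref{thm:B} hold for every limiting cycle $Q$?
\end{Question}

The structure of $\cS$ entered only through the three results of Section \ref{sect:edges}, and these contain no gauge theory. The bound therefore holds for any cycle whose support satisfies their conclusions. We have not established them at branch points, or where the links of the tangent cones are themselves singular. In the Calabi-Yau case the problem resembles that of proving rational convexity for the support of a special Lagrangian current.

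\begin{Question}
Can the current $Z$ be nonzero?
\end{Question}

By \eqref{eq:massZ}, when $\cS$ is smooth and $\gamma$ is exact on the end, this asks whether large mass monopoles exist for which the characteristic number is positive. Their instanton bubbles would lie along an associative cycle (resp. holomorphic curve) in the complement of $Q$.

\end{document}
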